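\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf1}
\newcommand{\rr}{\mathbf r}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sy}{\mathcal S}
\newcommand{\SH}{\mathcal{SH}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
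\setlist[enumerate,1]{label=(\roman*),leftmargin=2em}
\title{Complex Hessian equations for right-Noetherian polynomials\\ with colliding derivative roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Xu showed that, on a compact Hermitian manifold, a complex Hessian equation given by a family of strictly right-Noetherian polynomials is solvable when it has a $\CC$-subsolution at its slope. They assume that the largest root of every derivative of the polynomial is a smooth function. We assume only that the coefficients are smooth. In every degree, a $\CC$-subsolution then gives a unique viscosity solution, which is H\"older continuous and is smooth outside a closed null set. It is smooth everywhere if no four consecutive derivative roots coincide, and in particular in degree at most four. In every degree at least sixteen, we construct smooth data on a flat torus for which the solution has an isolated singularity.
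\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $X$ is a compact connected complex $n$-fold with a Hermitian metric $\chi$ and a smooth real $(1,1)$-form $\omega_0$. We put $\omega_\varphi=\omega_0+\ddbar\varphi$ and denote its eigenvalues relative to $\chi$ by $\Lambda_\varphi$. A family of polynomials
\[
p_z(s)=s^d-\sum_{k=0}^{d-1}a_k(z)s^k,\qquad z\in X,\quad 2\le d\le n,
\]
determines the equation
\begin{equation}\label{eq:form}
\omega_\varphi^d\wedge\chi^{n-d}=\sum_{k=0}^{d-1}a_k(z)\,\omega_\varphi^k\wedge\chi^{n-k}.
\end{equation}
It reads $P_z(\Lambda_\varphi)=0$, where the polarization $P=\Pol_n(p)$ is obtained by replacing $s^k$ with $S_k=\sigma_k/\binom nk$. Let $r_j$ be the largest real root of $p^{(j)}$. The polynomial $p$ is \emph{right-Noetherian} if these roots exist and $r_0\ge r_1\ge\dots\ge r_{d-1}$, and \emph{strictly} so if also $r_0>r_1$. We call $\rr=(r_0,\dots,r_{d-1})$ simply the \emph{roots} of $p$.

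Equation \eqref{eq:form} contains the complex Hessian and Hessian quotient equations. Their theory is due to Hou--Ma--Wu \cite{HMW}, Dinew--Ko\l odziej \cite{DK} and Sz\'ekelyhidi \cite{Sze}, among others. Guo and Song \cite{GS24} characterized solvability by the existence of a subsolution at a min--max slope. Lin \cite{Lin1,Lin2} introduced right-Noetherian polynomials and solved the equation of degree $n$ on K\"ahler manifolds, given a subsolution, when only $a_0$ varies. Fang and Ma developed the underlying algebra \cite{FMa,FMb} and extended this result to all degrees \cite{FMc}. Numerical criteria were obtained in \cite{CNX,FLZZ}. Variable coefficients subject to sign conditions were treated in \cite{Chen}.

Liu and Xu \cite[Theorem 1.1]{LX} allow all coefficients to vary, on any compact Hermitian manifold. Their theorem, recalled below as Theorem~\ref{thm:LX}, requires every $r_j$ to be a smooth function of $z$. This is a real restriction, because roots lose regularity where they collide. For example, $s^4-a(z)s-1$ is strictly right-Noetherian for every smooth $a\ge0$, but $r_1=(a/4)^{1/3}$ is neither Lipschitz nor semiconvex at a nondegenerate zero of $a$. This paper studies what happens without that hypothesis.

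\subsection{Hermitian case}
Our only standing hypothesis on the polynomials is the following.

\begin{assumption}\label{ass}
The coefficients $a_k$ are smooth, and each $p_z$ is strictly right-Noetherian.
\end{assumption}

Let $\CC_P$ be the component of $\{P>0\}$ containing $t\one$ for large $t$, where $\one=(1,\dots,1)$, and let $\CC_P^{(1)}=\bigcap_i\CC_{\partial_iP}$. We first normalize the equation by a translation, which needs no sign condition and no admissible class. Put $F_z(\lambda)=\sup\{t:\lambda-t\one\in\CC_{P_z}\}$ for $\lambda\in\R^n$, and consider
\begin{equation}\label{eq:main}
F_z(\Lambda_\varphi)=c,\qquad\text{that is,}\qquad
P_z(\Lambda_\varphi-c\one)=0,\quad \Lambda_\varphi-c\one\in\CC^{(1)}_{P_z}.
\end{equation}
A continuous $\varphi$ is a \emph{viscosity supersolution} if $F_z(\Lambda_v)\le c$ at every local minimum of $\varphi-v$ with $v$ smooth. It is a \emph{viscosity solution} if, in addition, the reverse inequality holds at local maxima. Define the slopes
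\[
\tau=\sup_{v\in C^\infty(X)}\min_XF_z(\Lambda_v),\qquad
\bar\tau=\inf_{v\in C^\infty(X)}\max_XF_z(\Lambda_v).
\]
The maximum principle gives $\tau\le\bar\tau$, so both are finite. A \emph{$\CC$-subsolution at $\tau$} is a function $\underline\varphi\in C^2(X)$ with $\Lambda_{\underline\varphi}-\tau\one\in\CC^{(1)}_{P_z}$ everywhere.

\begin{theorem}\label{thm:weak}
Suppose that Assumption~\ref{ass} holds and that there is a $\CC$-subsolution at $\tau$. Then:
\begin{enumerate}
\item $\tau=\bar\tau$, and \eqref{eq:main} has a viscosity solution if and only if $c=\tau$.
\item The solution is unique modulo constants. Moreover, every viscosity supersolution with $c=\tau$ differs from it by a constant.
\item The solution is H\"older continuous, and it is smooth outside a closed set of measure zero.
\end{enumerate}
\end{theorem}

Collisions of two or three roots cause no singularities.

\begin{theorem}\label{thm:smooth}
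Suppose that Assumption~\ref{ass} holds and that no four consecutive roots coincide:
\begin{equation}\label{eq:four}
r_j(z)>r_{j+3}(z)\qquad(z\in X,\ 1\le j\le d-4).
\end{equation}
This condition is empty when $d\le4$. Then \eqref{eq:main} has a smooth solution for some $c$ if and only if there is a $\CC$-subsolution at $\tau$.
\end{theorem}

Both results pass to the radial normalization of \cite{LX}. Let $\Gamma_d=\{\sigma_1,\dots,\sigma_d>0\}$. Suppose that $a_{d-1}\ge0$ and that $\SH_d=\{v\in C^\infty(X):\Lambda_v\in\Gamma_d\}$ is nonempty. For $\lambda\in\Gamma_d$, let $\kappa_z(\lambda)>0$ be the unique number with $\lambda\in\kappa_z(\lambda)\,\partial\CC_{P_z}$. Then $\{\kappa_z>c\}=c\,\CC_{P_z}$, by \cite[Lemma 4.5]{LX}. The radial equation is $\kappa_z(\Lambda_\varphi)=c$, and its slopes satisfy
\[
0<\underline\sigma:=\sup_{v\in\SH_d}\min_X\kappa_z(\Lambda_v)\ \le\ 
\sigma:=\inf_{v\in\SH_d}\max_X\kappa_z(\Lambda_v).
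\]
A \emph{radial $\CC$-subsolution at $c$} is a $C^2$ function with $\Lambda_{\underline\varphi}\in c\,\CC^{(1)}_{P_z}$ everywhere. It is also one at every smaller positive level.

\begin{corollary}\label{cor:radial}
Suppose that Assumption~\ref{ass} holds, $a_{d-1}\ge0$ and $\SH_d\ne\varnothing$. If there is a radial $\CC$-subsolution at $\underline\sigma$, in particular if there is one at $\sigma$, then $\underline\sigma=\sigma$, and Theorem~\ref{thm:weak} applies to $\sigma^dp_z(s/\sigma)$ with $\tau=0$. Consequently, under \eqref{eq:four}, Theorem~\ref{thm:LX} holds with no regularity assumption on the roots.
\end{corollary}

For a fixed concave operator with a continuous right-hand side, Cheng and Xu \cite{CX} constructed viscosity solutions by approximation, and Guo and Song \cite{GS26} refined their stability estimate. Cheng and Xu also reduced uniqueness to strict monotonicity of the normalizing constant, which they left open. Lemma~\ref{lem:bump} is a quantitative form of this monotonicity for \eqref{eq:main}. Its proof adapts the level set argument of Ko\l odziej and Nguyen \cite{KN} for the Hermitian Monge--Amp\`ere equation. The same lemma gives partial regularity, through Savin's theorem \cite{Sav}; compare \cite{ASS} for uniformly elliptic equations. Theorem~\ref{thm:smooth} rests on an inequality of Glaeser type \cite{Gla}: the roots may be rough, but their derivatives enter the equation with small weights.

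\subsection{K\"ahler case}
One would like the smooth criterion to hold under Assumption~\ref{ass} alone. It does not, even for closed forms and a flat metric.

\begin{theorem}\label{thm:example}
Let $d=n\ge16$, let $(X,\chi)$ be a flat complex torus, and let $o\in X$. There are a closed form $\omega_0$ in a K\"ahler class and a family $p_z$ satisfying Assumption~\ref{ass} such that:
\begin{enumerate}
\item $a_{d-1}\ge0$, and the roots are smooth on $X\setminus\{o\}$;
\item $\tau=0$ and $\sigma=1$, and there is a $\CC$-subsolution at these slopes;
\item the viscosity solution is smooth on $X\setminus\{o\}$ and is not $C^{1,1}$ near $o$.
\end{enumerate}
In particular, neither \eqref{eq:main} nor the radial equation has a smooth solution, for any constant.
\end{theorem}

So the singular set in Theorem~\ref{thm:weak} cannot be omitted. We do not know whether \eqref{eq:four} can be dropped from Theorem~\ref{thm:smooth} when $5\le d\le15$. Weighted homogeneous constructions were used for degenerate Monge--Amp\`ere equations by Wang \cite{Wang} and Pli\'s \cite{Plis}. Our equation is nondegenerate, and most of the work goes into making its coefficients $C^\infty$.

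Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:roots} proves the algebraic inequalities, and Section~\ref{sec:apriori} the a priori estimates. The Hermitian results are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

\section{Preliminary}\label{sec:prelim}
We regard symmetric functions and subsets of $\R^n$ as functions and sets of real $(1,1)$-forms, through their eigenvalues. Integrals of functions and volumes $|E|$ refer to $\chi^n$. We write $D=\sum_i\partial_{\lambda_i}$, and $\partial_I=\prod_{i\in I}\partial_{\lambda_i}$ for $I\subset\{1,\dots,n\}$.

\subsection{Components and roots}
Successive integration recovers a monic right-Noetherian polynomial from $\rr$, and every nonincreasing sequence occurs. The map $\rr\mapsto p$ is continuous, injective and proper. Hence the roots depend continuously on $p$.

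The next facts come from \cite{Lin1,FMa,FMb}. In this form, see \cite[Theorem 2.10, Proposition 4.1, Lemma 4.3, Propositions 5.4 and 5.5]{LX}.

\begin{proposition}\label{prop:known}
Let $p$ be monic and right-Noetherian of degree $d$.
\begin{enumerate}
\item $\CC^{(1)}_P=\{\partial_IP>0,\ 1\le|I|\le d-1\}$ and $\CC_P=\CC_P^{(1)}\cap\{P>0\}$. Both sets are stable under addition of semipositive forms. If $r_0>r_1$, then $\overline{\CC_P}\subset\CC_P^{(1)}$.
\item $\CC_P$ is convex and $P^{1/d}$ is concave on it, both for vectors and for forms.
\item If $q$ is another such polynomial and $\rr(q)\ge\rr(p)$ componentwise, then $\CC_Q\subset\CC_P$.
\end{enumerate}
\end{proposition}

Applied to $p'$ and $q'$, part (iii) also gives $\CC_Q^{(1)}\subset\CC_P^{(1)}$. Write $F^q$ for the function $F$ attached to $q$. Since translating the roots translates the component, (iii) implies
\begin{equation}\label{eq:mono}
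r_0\one+\Gamma_d\subset\CC_P\subset r_{d-1}\one+\Gamma_d,\qquad
|F^p-F^q|\le\max_j|r_j(p)-r_j(q)|.
\end{equation}
The function $F$ is concave and nondecreasing, and $F(A+t\chi)=F(A)+t$. Under Assumption~\ref{ass} we have $DP>0$ on $\partial\CC_P$, so $F_z(A)$ is smooth in $(z,A)$ by the implicit function theorem.

\subsection{Differentiating the equation}
Let $p$ be strictly right-Noetherian, and let $\lambda\in\partial\CC_P$ with $\lambda_1\ge\dots\ge\lambda_n$. Put
\[
F_i=\frac{\partial_iP}{DP}>0,\qquad G_{ij}=\frac{\partial_i\partial_jP}{DP}\ge0,\qquad w_j=-\frac{\partial_{r_j}P}{DP}.
\]
Then $\sum F_i=1$ and $F_j-F_i=(\lambda_i-\lambda_j)G_{ij}$, so $F_1\le\dots\le F_n$. By \cite[Lemma 6.7]{LX} and its proof,
\begin{equation}\label{eq:weights}
w_j\ge0,\qquad\sum_{j=0}^{d-1}w_j=1,\qquad w_j=p^{(j+1)}(r_j)\,\frac{\Pol_n(\mathfrak p_j)(\lambda)}{DP(\lambda)},
\end{equation}
where $\mathfrak p_j$ has degree $j$ and its coefficients are polynomials in $\rr$. Suppose that the roots are smooth and that a smooth form $g$ satisfies $F_z(g)=0$. In a unitary frame diagonalizing $g$, with Chern covariant derivatives, the joint concavity proved by Liu and Xu gives \cite[Section 6.2]{LX}
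\begin{equation}\label{eq:diff}
\sum_iF_ig_{i\bar i,m}=\sum_jw_j(r_j)_m,\qquad
\sum_iF_ig_{i\bar i,m\bar m}\ge\sum_{i\ne j}G_{ij}|g_{i\bar j,m}|^2+\sum_jw_j(r_j)_{m\bar m}.
\end{equation}

\subsection{Families with smooth roots}
\begin{theorem}[{\cite[Theorem 1.1 and Proposition 6.1]{LX}}]\label{thm:LX}
Suppose that Assumption~\ref{ass} holds, all roots are smooth, $a_{d-1}\ge0$ and $\SH_d\neq\varnothing$. The radial equation has a solution in $\SH_d$ for some $c>0$ if and only if there is a radial $\CC$-subsolution at $\sigma$. In that case $c=\sigma=\underline\sigma$, and the solution is unique modulo constants.
\end{theorem}

\begin{lemma}\label{lem:smoothroots}
Suppose that Assumption~\ref{ass} holds and all roots are smooth.
\begin{enumerate}
\item In Theorem~\ref{thm:LX}, a radial $\CC$-subsolution at $\underline\sigma$ suffices for solvability.
\item If there is a $\CC$-subsolution at $\tau$, then \eqref{eq:main} has a smooth solution with $c=\tau$.
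\end{enumerate}
\end{lemma}
\begin{proof}
(i) By openness there is a subsolution at some level $c>\underline\sigma$. It is also a subsolution for $p-T$, $T\ge0$, at all levels up to $c$, since $\CC^{(1)}$ does not depend on $T$. Let $\underline\sigma(T)$ and $\sigma(T)$ be the slopes of $p-T$. All roots are nonnegative, and only $r_0>0$ moves with $T$, increasing continuously to infinity. By Proposition~\ref{prop:known}(iii), the slopes are continuous and nonincreasing in $T$. They tend to zero because $\kappa(\lambda)\le\max_i\lambda_i/r_0$. Whenever $\sigma(T)\le c$, Theorem~\ref{thm:LX} gives $\sigma(T)=\underline\sigma(T)\le\underline\sigma$. Thus $\sigma(T)$ avoids the interval $(\underline\sigma,c]$. It follows that $\sigma(0)=\underline\sigma$, and Theorem~\ref{thm:LX} applies.

(ii) Replace $\omega_0$ by $\omega_0+(N-\tau)\chi$ and $p(s)$ by $p(s-N)$, with $N$ large. Then $\tau=0$, $\omega_0>0$ and $r_{d-1}=a_{d-1}/d\ge1$. No $\omega_v$ lies in $\CC_P$ everywhere, so $\underline\sigma\le1$. For $0<c<1$ we have $cr_j\le r_j+c-1$, hence $c\,\CC_P\supset\{F>c-1\}$ and $\underline\sigma\ge c$. So $\underline\sigma=1$, and (i) applies.
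\end{proof}

\begin{lemma}\label{lem:approx}
Let $p_z$ be a smooth family of monic right-Noetherian polynomials. By adding arbitrarily small constants to the $a_k$, one can arrange that $r_0>\dots>r_{d-1}$ everywhere. The roots are then smooth.
\end{lemma}
\begin{proof}
We use induction on the degree, degree one being trivial. Fix $\varepsilon>0$. Perturb $a_1,\dots,a_{d-1}$ so that $r_1>\dots>r_{d-1}$. Originally $p(r_1)\le0$, so by continuity $p(r_1)<\varepsilon$ on $X$ if the perturbation is small. Subtracting $\varepsilon$ from $p$ then gives $r_0>r_1$. Each $r_j$ is now a simple root, and so is smooth.
\end{proof}

\section{Inequalities near colliding roots}\label{sec:roots}
Note that $p(r_1)\le0$, with equality exactly when $r_0=r_1$.

\begin{lemma}\label{lem:lower}
Let $p$ be monic and right-Noetherian of degree at least two. Then
\[
P(\lambda)+|p(r_1)|\le C(1+|\lambda|)\,\partial_iP(\lambda)\qquad(\lambda\in\overline{\CC_P},\ 1\le i\le n),
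\]
where $C$ depends only on $n$ and a bound for $|r_{d-1}|$.
\end{lemma}
\begin{proof}
We may assume $\lambda\in\CC_P$. The polynomial $p-p(r_1)$ is right-Noetherian. Its component contains $\CC_P$, and lies in $\{S_1>r_{d-1}\}$ by \eqref{eq:mono}. So the ray $\lambda-te_i$ leaves this component at some $t\le n(S_1(\lambda)-r_{d-1})$. There $p(r_1)=P(\lambda-te_i)=P(\lambda)-t\,\partial_iP(\lambda)$.
\end{proof}

\begin{proposition}\label{prop:glaeser}
Let $p_z$ be a smooth family with $r_0>\dots>r_{d-1}$ on $X$. Then
\begin{equation}\label{eq:glaeser}
p^{(j+1)}(r_j)\bigl(|\nabla r_j|^2+|\ddbar r_j|\bigr)\le C\qquad(0\le j\le d-1).
\end{equation}
If $d\ge4$, then also $\|r_j\|_{C^{2/(d-1)}}\le C$ for $j\ge1$. The constant depends only on $(X,\chi)$ and the $C^2$ norms of the coefficients.
\end{proposition}
\begin{proof}
Restrict the family to a unit speed geodesic defined on $\R$. Dots denote derivatives along it, and primes denote derivatives in $s$. We show by downward induction on $j$ that
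\begin{equation}\label{eq:Gj}
\dot p^{(j)}(s)^2\le Cp^{(j+1)}(s)\qquad(r_j\le s\le r_0).
\end{equation}
For $j=d-1$ the right side is a positive constant, and \eqref{eq:glaeser} is clear because $r_{d-1}=a_{d-1}/d$.

Assume \eqref{eq:Gj} for $j+1$, and put $q=p^{(j)}$ and $\rho=r_{j+1}$. Since $q'(\rho)=0$, the positive function $\gamma=-q(\rho)$ satisfies
\[
\dot\gamma=-\dot q(\rho),\qquad\ddot\gamma=-\ddot q(\rho)+\frac{\dot q'(\rho)^2}{q''(\rho)}.
\]
By induction $|\ddot\gamma|\le C$. A nonnegative function on $\R$ with this bound satisfies $\dot\gamma^2\le2C\gamma$. For $r_j\le s\le r_0$ we have $\gamma=\int_\rho^{r_j}q'\le(s-\rho)q'(s)$. Also, by induction,
\[
|\dot q(s)-\dot q(\rho)|^2\le(s-\rho)\int_\rho^s(\dot q')^2\le C(s-\rho)\int_\rho^sq''=C(s-\rho)q'(s).
\]
Together these give
\begin{equation}\label{eq:Gsharp}
\dot q(s)^2\le C(s-\rho)q'(s),
\end{equation}
which completes the induction.

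Now evaluate at $s=r_j$, where $\dot r_j=-\dot q/q'$. The Taylor coefficients of $q'$ at $\rho$ are nonnegative, so $(r_j-\rho)q''\le d\,q'$ and $q'\ge(r_j-\rho)^{d-j-1}$. Hence \eqref{eq:Gsharp} bounds $q'\dot r_j^2$ and $q''\dot r_j^2$. Then \eqref{eq:Gj} for $j+1$ bounds $\dot q'\dot r_j$. It follows that
\[
q'\ddot r_j=-\ddot q-2\dot q'\dot r_j-q''\dot r_j^2
\]
is bounded. Since $|\ddbar r_j|\le C(|\nabla^2r_j|+|\nabla r_j|)$, this proves \eqref{eq:glaeser}.

Finally let $\alpha=2/(d-1)$ and $1\le j\le d-2$. By \eqref{eq:Gsharp}, $|\dot r_j|\le C(r_j-r_{j+1})^{1-1/\alpha}$. On a segment $I$ of length $h$, the function $\max\{r_j,\max_Ir_{j+1}+h^\alpha\}$ therefore has Lipschitz constant at most $Ch^{\alpha-1}$. It differs from $r_j$ by at most $\osc_Ir_{j+1}+h^\alpha$. Downward induction gives $\osc_Ir_j\le Ch^\alpha$.
\end{proof}

Condition \eqref{eq:four} is used only in the next result.

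\begin{proposition}\label{prop:four}
Let $\mathcal K$ be a compact set of monic strictly right-Noetherian polynomials of degree $d$, none of which has four equal consecutive roots. Then
\[
\sum_{j=0}^{d-1}|S_j(\lambda)|\le C(1+|\lambda|)\,DP(\lambda)\qquad(p\in\mathcal K,\ \lambda\in\partial\CC_P).
\]
\end{proposition}
\begin{proof}
It suffices to show that every sequence $(p,\lambda)$ has a subsequence along which such a bound holds. Assume that $p$ converges and that $\lambda_1\ge\dots\ge\lambda_n$. Put $T_j=\partial_1\cdots\partial_jP$ and $T_0=P$. Then $T_j$ is a positive multiple of $\Pol_{n-j}(p^{(j)})$ in the variables $\lambda_{j+1},\dots,\lambda_n$. By Proposition~\ref{prop:known}(i), these variables lie in $\CC_{T_j}$ when $j\ge1$.

\emph{Step 1: reduction.} We have $\lambda_n\le r_0$ by \eqref{eq:mono}, and $\lambda_d\ge r_{d-1}$ because $T_{d-1}>0$. Thus $|\lambda_i|\le C+\lambda_{\min(i,d)}-\lambda_n$. After passing to a subsequence, there is $0\le l\le d-1$ such that $\lambda_i-\lambda_n$ tends to infinity for $i\le l$ and is bounded for $l<i\le d-1$. Then
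\[
\sum_{j<d}|S_j(\lambda)|\le C\prod_{i\le l}(\lambda_i-\lambda_n).
\]
Symmetry and multi-affinity give $\partial_nT_{i-1}=T_i+(\lambda_i-\lambda_n)\partial_nT_i$, and show that $\partial_nT_l$ is the largest partial derivative of $T_l$. Hence
\[
DP\ge\partial_nP\ge\frac1n\,DT_l\prod_{i\le l}(\lambda_i-\lambda_n).
\]
It remains to prove $DT_l\ge c(1+|\lambda|)^{-1}$.

\emph{Step 2: counting equal roots.} If $l=d-1$, then $DT_l$ is a positive constant. Otherwise $(\lambda_{l+1},\dots,\lambda_n)$ is bounded, and we may assume that it converges. Let $m\le d-l$ be the least positive integer with $\lim D^mT_l>0$. We may assume $m\ge2$.

For $0\le j\le m-2$ we have $0\le DT_{l+j}\le D^{j+1}T_l\to0$. Lemma~\ref{lem:lower}, applied to $p^{(l+j)}$, shows that the limit polynomial has $r_l=\dots=r_{l+m-1}$. Since its first gap is strict, there is a least $i\ge1$ with $r_{l-i}>r_l$ in the limit. Then $i+m-1$ consecutive roots coincide, so
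\[
(i,m)\in\{(1,2),(2,2),(1,3)\}.
\]
Apply Lemma~\ref{lem:lower} successively to $p^{(l-i)},\dots,p^{(l-1)}$, using the strict gap at the first step. This gives $T_l\ge c(1+|\lambda|)^{-i}$. By Proposition~\ref{prop:known}(ii), each $\log D^jT_l$ is concave in the direction $\one$. So the sequence $(D^jT_l)_j$ is log-concave, and
\[
DT_l\ge T_l^{1-1/m}(D^mT_l)^{1/m}\ge c(1+|\lambda|)^{-i(1-1/m)}.
\]
In all three cases $i(1-1/m)\le1$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}
Assume the hypotheses of Theorem~\ref{thm:weak}. We may take $\underline\varphi$ smooth and replace $\omega_0$ by $\omega_{\underline\varphi}-\tau\chi$. Then $\tau=0$ and $\omega_0\in\CC_P^{(1)}$. Since $P$ is affine in rank one directions, there are $\delta,R>0$ such that
\begin{equation}\label{eq:margin}
\omega_0-2\delta\chi\in\CC_P^{(1)},\qquad\omega_0-2\delta\chi+Re\in\CC_P
\end{equation}
at every point, for every semipositive form $e$ of rank one and trace one. Fix $\varepsilon_0>0$ so small that all families with roots within $\varepsilon_0$ of $\rr(p)$ satisfy \eqref{eq:margin} and have a uniformly positive gap $r_0-r_1$.

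A \emph{pair} $(q,u)$ consists of such a family $q$, with smooth roots, and a smooth function $u$ with
\[
F^q(\omega_u)=0,\qquad\sup_Xu=0.
\]
Suppose that $q$ has smooth roots within $\varepsilon\le\varepsilon_0/2$ of $\rr(p)$. Its slope satisfies $|\tau(q)|\le\varepsilon$ by \eqref{eq:mono}, so Lemma~\ref{lem:smoothroots}(ii) gives a pair $(q(\cdot-\tau(q)),u)$. We call it the pair \emph{obtained from} $q$.

Let $L=\sum F_i\partial_i\partial_{\bar i}$ be the linearization of $F^q$ at a pair. Concavity gives, for every smooth $v$,
\begin{equation}\label{eq:L}
L(v-u)\ge F^q(\omega_v),\qquad L(-u)\ge2\delta-RF_1.
\end{equation}
For the second inequality, use \eqref{eq:margin} with $e$ in the direction of $\lambda_1$.

\subsection{The \texorpdfstring{$C^0$}{C0} estimate}
We use the Alexandrov--Bakelman--Pucci argument of \cite{Sze}.

\begin{lemma}\label{lem:abp}
There are $C,\theta>0$ such that every pair satisfies $\|u\|_\infty\le C$ and has the following property. If $h$ is smooth, $\varepsilon>0$ and $Lh\ge-\varepsilon$, then $|\{h\ge\max h-C\varepsilon\}|\ge\theta$.
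\end{lemma}
\begin{proof}
Suppose that $LH\ge\delta-RF_1$. On a unit coordinate ball centered at a maximum of $H$, put $w=\varepsilon_1|z|^2-H$, where $0<\varepsilon_1\le1$ is fixed and $\varepsilon_1\ddbar|z|^2\le\delta\chi$. For $|\xi|<\varepsilon_1$, the function $w-\xi\cdot z$ has an interior minimum. At such a point $H\ge\max H-1$, the real Hessian of $w$ is semipositive, and
\[
F_1\tr_\chi\ddbar w\le Lw\le RF_1.
\]
So the real Hessian is bounded there. The area formula gives $|\{H\ge\max H-1\}|\ge\theta$.

By \eqref{eq:mono}, $\Delta_\chi u\ge-C$, and hence $\|u\|_{L^1}\le C$. The choice $H=-u$ now bounds $u$. The choice $H=\delta h/\varepsilon-u$ proves the second assertion.
\end{proof}

\subsection{Level sets and stability}
\begin{proposition}\label{prop:level}
Let $(q,u)$ be a pair, write $q=\sum_jc_js^j$, and put $\FF=DQ(\Lambda_u)$. Suppose that $h$ is smooth, $\max h=0$, and
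\[
Lh\ge-\varepsilon+f/\FF,\qquad\varepsilon>0,\quad0\le f\le1.
\]
Then, for every integer $N\ge1$,
\[
|\{h\le-C2^N\varepsilon\}|\le CN^{-1/2},\qquad\int_Xf\le C\bigl(2^N\varepsilon+N^{-1/2}\bigr).
\]
The constant depends on the pair only through the $C^2$ norms of $c_1,\dots,c_{d-1}$.
\end{proposition}
\begin{proof}
\emph{Step 1: mass bounds.} By \eqref{eq:mono}, $\widetilde\omega=\omega_u+C_1\chi\in\Gamma_d$ for a fixed $C_1$. For ordered $\lambda\in\Gamma_{j+1}$ one has the standard inequalities $\sigma_j\ge\lambda_1\cdots\lambda_j$ and $\lambda_{j+1}+\dots+\lambda_n>0$. They give $|\widetilde\omega^j|\le C\sigma_j(\widetilde\omega)$ for $j\le d-1$. Moreover
\[
\int\widetilde\omega^j\wedge\chi^{n-j}=\int(\omega_0+C_1\chi)\wedge\widetilde\omega^{j-1}\wedge\chi^{n-j}+\int u\,\ddbar(\widetilde\omega^{j-1}\wedge\chi^{n-j}).
\]
Here $u$ is bounded and $d\widetilde\omega$ is a fixed form. By induction $\int|\widetilde\omega^j|\le C$ for $j\le d-1$, and the same bound holds for $\omega_u$. Put $\Omega=\sum_{j\ge1}jc_j\omega_u^{j-1}\wedge\chi^{n-j}$. Then $\FF\,Lv\,\chi^n=\ddbar v\wedge\Omega$ for all $v$, and
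\begin{equation}\label{eq:mass}
\int_X\bigl(|\omega_u|+\FF+|\ddbar\Omega|\bigr)\le C.
\end{equation}

\emph{Step 2: an energy bound.} Let $t\ge\varepsilon$ and $\Phi=(1+h/2t)_+$. Then
\[
L(\Phi^3)=\frac{3\Phi^2}{2t}Lh+\frac{3\Phi}{2t^2}\sum_iF_i|h_i|^2.
\]
Multiply by $\FF$ and integrate. The left side becomes $\int\Phi^3\ddbar\Omega\le C$. Lemma~\ref{lem:lower} and the uniform first gap give $\FF F_i\ge c/(1+|\omega_u|)$. Therefore
\begin{equation}\label{eq:energy}
\frac1t\int_{\{h\ge-t\}}f+\frac1{t^2}\int_{\{h\ge-t\}}\frac{|\nabla h|^2}{1+|\omega_u|}\le C.
\end{equation}

\emph{Step 3: dyadic layers.} By Lemma~\ref{lem:abp} there is $t_0=C\varepsilon\ge\varepsilon$ with $|\{h\ge-t_0\}|\ge\theta$. Put $t_i=2^it_0$ and $E_i=\{-t_{i+1}<h<-t_i\}$. Apply the $L^1$ Poincar\'e inequality to $h$ truncated at these two levels, and then use \eqref{eq:energy}. For $i<N$ we obtain
\[
t_i\,\theta\,|\{h\le-t_N\}|\le C\int_{E_i}|\nabla h|\le Ct_i\Bigl(\int_{E_i}(1+|\omega_u|)\Bigr)^{1/2}.
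\]
Divide by $t_i$, square, and sum over $i$. The layers are disjoint, so \eqref{eq:mass} gives $N|\{h\le-t_N\}|^2\le C$. The bound for $\int f$ follows from this and \eqref{eq:energy} with $t=t_N$.
\end{proof}

\begin{corollary}\label{cor:stab}
Any two pairs $(q,u)$ and $(\tilde q,\tilde u)$ satisfy $\|u-\tilde u\|_\infty\le C\|\rr(q)-\rr(\tilde q)\|_\infty$. The constant depends on them only through the $C^2$ norms of the coefficients of $q$.
\end{corollary}
\begin{proof}
Let $h=\tilde u-u$ and $\varepsilon>\|\rr(q)-\rr(\tilde q)\|_\infty$. By \eqref{eq:mono} and \eqref{eq:L}, $Lh\ge-\varepsilon$ and $\tilde L(-h)\ge-\varepsilon$. Lemma~\ref{lem:abp} gives $|\{h\le\min h+C\varepsilon\}|\ge\theta$. For a fixed large $N$, Proposition~\ref{prop:level} shows that this set meets $\{h>\max h-C2^N\varepsilon\}$. Thus $\osc h\le C\varepsilon$. Finally, $h$ vanishes somewhere because $\sup u=\sup\tilde u$.
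\end{proof}

\subsection{The \texorpdfstring{$C^2$}{C2} estimate}
We follow the method of \cite{HMW,Sze}, but we must allow errors as large as the top eigenvalue. As in Chu--Liu \cite{CL}, equicontinuity replaces the Liouville theorem.

\begin{proposition}\label{prop:C2}
Let $(q_k,u_k)$ be pairs such that $u_k$ converges uniformly. Suppose that there are constants $C_0$ and $M_k\ge1$ such that the roots and weights of the $k$-th pair satisfy
\begin{equation}\label{eq:error}
\sum_jw_j\bigl(|\nabla r_j|^2+|\ddbar r_j|\bigr)\le C_0(|\Lambda_{u_k}|+M_k)\quad\text{on }X.
\end{equation}
Then $\|\ddbar u_k\|_\infty\le CM_k$, with $C$ independent of $k$.
\end{proposition}
\begin{proof}
Drop the index $k$, and write $g=\omega_u$ and $K=\max_X\lambda_1$. Since $\tr_\chi g\ge-C$, it suffices to rule out $K/M_k\to\infty$ along a subsequence. The gradient estimate for $\Delta_\chi$ on balls of radius $r$ gives $|\nabla u|\le C(r^{-1}\osc_{B_r}u+rK)$. Take $r$ to be a small multiple of $K^{-1/2}$. Equicontinuity then yields
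\begin{equation}\label{eq:grad}
\|\nabla u\|_\infty^2=o(K).
\end{equation}
Let $\psi=e^{-Au}\ge1$, with $A$ a large constant. We work at a maximum point of
\[
\log\lambda_1+|\partial u|^2/K+\psi,
\]
in a unitary frame diagonalizing $g$. At this point $\lambda_1\ge c_AK$, so $\lambda_1\ge M_k$ for large $k$. Below, $C$ and $O(\cdot)$ are independent of $A$ and $k$, and $o(1)$ refers to $k\to\infty$ with $A$ fixed.

\emph{Step 1: the eigenvalue.} Let $T$ be the torsion. Commuting derivatives gives
\[
g_{i\bar1,1}=g_{1\bar1,i}+O(\lambda_1),\qquad
g_{1\bar1,i\bar i}=g_{i\bar i,1\bar1}-2\operatorname{Re}\sum_m\overline{T^m_{i1}}\,g_{1\bar m,i}+O(\lambda_1).
\]
Choose a local holomorphic vector field $\xi$ such that $\xi=e_1$ and $\nabla_i\xi=\sum_{m>1}T^m_{i1}e_m$ at the point. The smooth function $\tilde\lambda=g(\xi,\bar\xi)/|\xi|^2$ touches $\lambda_1$ from below, so it may replace $\lambda_1$ in the test function. The choice of $\nabla\xi$ cancels the torsion terms with $m>1$. Thus
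\[
\tilde\lambda_i=g_{1\bar1,i},\qquad\tilde\lambda_{i\bar i}=g_{i\bar i,1\bar1}+O(|g_{1\bar1,i}|+\lambda_1).
\]
Put $y_i=g_{1\bar1,i}/\lambda_1$. From \eqref{eq:diff} and \eqref{eq:error},
\[
L\log\tilde\lambda\ge\sum_{i>1}\lambda_1G_{i1}|y_i+O(1)|^2-\sum_iF_i(|y_i|^2+C|y_i|)-C.
\]

\emph{Step 2: the other terms.} Put $Z=K^{-1}\sum_{i,m}F_i(|u_{mi}|^2+|u_{m\bar i}|^2)$. By \eqref{eq:diff}, \eqref{eq:error} and Cauchy--Schwarz, $\sum_iF_iu_{i\bar i,m}=O(K^{1/2})$. The commutation errors in $L|\partial u|^2$ are $O(|\partial u|(KZ)^{1/2}+|\partial u|^2)$. So \eqref{eq:grad} gives $L(|\partial u|^2/K)\ge Z/2-o(1)$. By \eqref{eq:L},
\[
L\psi\ge A\psi(2\delta-RF_1)+\psi^{-1}\sum_iF_i|\psi_i|^2.
\]
The first order condition and \eqref{eq:grad} give
\begin{equation}\label{eq:crit}
F_i|y_i|^2\le2F_i|\psi_i|^2+o(1)Z.
\end{equation}
Combining these inequalities, and noting that $G_{11}=0$, we get
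\begin{equation}\label{eq:sum}
0\ge\sum_iB_i+\tfrac13Z+A\psi(2\delta-RF_1)-C,
\end{equation}
where
\[
B_i=\lambda_1G_{i1}|y_i+O(1)|^2-\Bigl(1-\frac1{2\psi}\Bigr)F_i|y_i|^2-CF_i|y_i|.
\]

\emph{Step 3: the terms $B_i$.} Let $\varepsilon=1/(8\psi)$. If $F_1\le\varepsilon F_i$ and $\lambda_i\ge-\varepsilon\lambda_1$, then
\[
\lambda_1G_{i1}=\lambda_1\frac{F_i-F_1}{\lambda_1-\lambda_i}\ge(1-2\varepsilon)F_i,\qquad
B_i\ge F_i\Bigl(\frac{|y_i|^2}{4\psi}-C|y_i|\Bigr)\ge-C\psi F_i.
\]
Every other index, including $i=1$, satisfies $F_i\lambda_1^2\le\varepsilon^{-2}\sum_jF_j\lambda_j^2$. Hence $F_i\le C_A(Z+1)/K$ for these indices. By \eqref{eq:grad} and \eqref{eq:crit}, they have $B_i\ge-o(1)(Z+1)$. Likewise $A\psi RF_1=o(1)(Z+1)$. Now \eqref{eq:sum} gives $0\ge(2\delta A-C)\psi-o(1)$, which is false for large $A$.
\end{proof}

\section{Proofs of Theorems \texorpdfstring{\ref{thm:weak} and \ref{thm:smooth}}{1.1 and 1.2}}\label{sec:proofs}
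We keep the normalization of Section~\ref{sec:apriori}. From the families in Lemma~\ref{lem:approx} we obtain pairs $(p^k,u_k)$ such that $p^k\to p$ in $C^\infty$ and the roots of $p^k$ are strictly ordered. Write $F^k=F^{p^k}$. By Corollary~\ref{cor:stab}, $u_k$ converges uniformly to a function $\varphi$. By \eqref{eq:mono}, $F(\omega_{u_k})\to0$ uniformly. Hence $\varphi$ is a viscosity solution with $c=0$, and $\bar\tau=0$.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
A smooth solution has $\bar\tau\le c\le\tau$. So $c=\tau$, and the solution is itself a $\CC$-subsolution at $\tau$.

Conversely, given a subsolution, consider the pairs above. For large $k$, Proposition~\ref{prop:four} applies uniformly to all $p^k_z$. With \eqref{eq:weights} it gives
\[
w_j\le C(1+|\Lambda_{u_k}|)\,(p^k)^{(j+1)}(r_j).
\]
By Proposition~\ref{prop:glaeser}, \eqref{eq:error} holds with $M_k=1$. Thus $\ddbar u_k$ is uniformly bounded. On bounded sets of forms, the concave operators $F^k$ are uniformly elliptic and converge smoothly in $(z,A)$. The Evans--Krylov estimate of \cite{TWWY} and the Schauder estimates bound $u_k$ in every $C^m$. So $\varphi$ is smooth.
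\end{proof}

The next lemma says that lowering $a_0$ on a set of given volume raises the slope by a definite amount, whatever the shape of the set.

\begin{lemma}\label{lem:bump}
There are $\eta\in(0,1]$, $C$ and $k_0$ with the following property. For every $m>0$ there is $c_0>0$ such that, if $k\ge k_0$, $\zeta\in C^\infty(X,[0,1])$ and $\int_X\zeta\ge m$, then there are $v\in C^\infty(X)$ and $c\ge c_0$ with
\[
\|v\|_\infty\le C,\qquad A:=\omega_v-c\chi\in\CC^{(1)}_{P^k},\qquad P^k(A)=-\eta\zeta.
\]
In particular, $F^k(\omega_v)\ge c_0$ wherever $\zeta=0$.
\end{lemma}
\begin{proof}
For small $\eta$ and large $k$, the family $p^k+2\eta$ is strictly right-Noetherian, and $p^k+\eta\zeta$ has smooth roots within $\varepsilon_0/2$ of $\rr(p)$. Let $(q,v)$ be the pair obtained from $p^k+\eta\zeta$, and let $c=\tau(p^k+\eta\zeta)$. Since the roots have not increased, $c\ge0$. Only the lower bound for $c$ remains to be proved.

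Both $A$ and $\omega_{u_k}$ lie in the component of $P^k+2\eta$, on which $\log(P^k+2\eta)$ is concave. Therefore
\[
dP^k_A(\omega_{u_k}-A)\ge\eta(2-\zeta)\log\frac2{2-\zeta}\ge\frac{\eta\zeta}2.
\]
For the linearization at $(q,v)$, this says that $L(u_k-v)\ge-c+\eta\zeta/(2\FF)$. The coefficients of $q$ of positive order are bounded in $C^2$ independently of $k$ and $\zeta$. Proposition~\ref{prop:level}, with $\varepsilon\downarrow c$, gives $\eta m/2\le C(2^Nc+N^{-1/2})$. Choose $N$ so that $CN^{-1/2}\le\eta m/4$.
\end{proof}

Let $G$ be the open set of points near which $\varphi$ is smooth.

\begin{lemma}\label{lem:savin}
Almost every point at which a smooth function touches $\varphi$ from below belongs to $G$.
\end{lemma}
\begin{proof}
We have $\Delta_\chi\varphi\ge-C$ in the viscosity sense. By \cite[Section 7.1]{CC}, a paraboloid touches $\varphi$ from above at almost every point. In a coordinate ball, let $E$ be the set where $\varphi$ is touched from both sides, on the whole ball, by paraboloids of a fixed opening. Countably many such sets cover almost all the points in the statement. The envelopes of these paraboloids are a semiconvex minorant and a semiconcave majorant of $\varphi$, and they agree on $E$. By Alexandrov's theorem, they have the same second order expansion at almost every point of $E$. In coordinates centered at such a point, $\varphi=\pi+o(|z|^2)$ for a quadratic polynomial $\pi$, and $F(\omega_\pi)=0$ at the origin.

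The functions $\varphi_r(z)=r^{-2}(\varphi-\pi)(rz)$ tend to zero uniformly on $B_1$ and solve
\[
F_{rz}\bigl(\omega_\pi(rz)+\ddbar\varphi_r\bigr)=0
\]
in the viscosity sense. This elliptic equation depends smoothly on $r$, and for $r=0$ it has the zero solution. The implicit function theorem gives smooth solutions $\psi_r$ that tend to zero in $C^5(\overline{B_1})$. Thus $\varphi_r-\psi_r$ solves an elliptic equation that has the zero solution, and whose operator is uniformly elliptic and bounded in $C^2$ near the zero Hessian, uniformly in $r$. Savin's theorem \cite[Theorem 1.1]{Sav} states that sufficiently small viscosity solutions of such an equation are $C^{2,\alpha}$ in $B_{1/2}$. Schauder theory then gives smoothness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
\emph{Step 1: the constant.} Existence and $\tau=\bar\tau$ were proved above. Let $\psi$ be a viscosity solution with constant $c$. Testing it against $u_k$ at the extrema of $\psi-u_k$, and letting $k\to\infty$, gives $c=0$.

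\emph{Step 2: uniqueness.} Let $\psi$ be a viscosity supersolution with $c=0$. Fix a cutoff $\zeta\not\equiv0$, and let $v_k$ be given by Lemma~\ref{lem:bump}. For $0<t<1$ put $\phi=(1-t)u_k+tv_k$. Where $\zeta=0$, concavity gives $F^k(\omega_\phi)\ge tc_0$. So $F(\omega_\phi)>0$ there when $k$ is large, and $\psi-\phi$ attains its minimum in $\supp\zeta$. Letting $k\to\infty$ and then $t\to0$, we find that $\psi-\varphi$ attains its minimum in $\supp\zeta$. Since $\supp\zeta$ can lie in any ball, $\psi-\varphi$ is constant.

\emph{Step 3: partial regularity.} Suppose that $|X\setminus G|>0$. Choose a compact set $Y$ of positive measure at each point of which $G$ has density zero. Let $\zeta_k$ equal one on $Y$ and vanish outside its $1/k$-neighborhood. Lemma~\ref{lem:bump} gives $v_k$, $c_k\ge c_0$ and $A_k$, with $c_0$ independent of $k$. At a minimum point $z_k$ of $u_k-v_k$ we have $F^k(\omega_{v_k})\le0$, so $\zeta_k(z_k)>0$. After passing to a subsequence, $z_k$ converges to a point of $Y$. Take coordinates centered there, and fix $\varepsilon>0$ with $\varepsilon\ddbar|z|^2\le c_0\chi/4$.

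Let $r>0$ be small, and put $h_j=u_j-v_k+\varepsilon|z|^2$. We can fix $k$ so large that, for all $j\ge k$,
\[
z_k\in B_r,\qquad\min_{\partial B_r}h_j\ge h_j(z_k)+\varepsilon r^2/2,\qquad F^k(\omega_{u_j})\le c_0/4.
\]
Let $E_j\subset B_r$ be the set where $h_j|_{B_r}$ has a supporting affine function of slope less than $\varepsilon r/4$. The gradient of $h_j$ maps $E_j$ onto the ball of radius $\varepsilon r/4$. At a point of $E_j$, let $y\ge0$ be the largest eigenvalue of $\ddbar h_j$, and let $e$ be the corresponding rank one form. Then $\omega_{u_j}\ge A_k+\frac34c_0\chi+ye$. So the form $A_k+\frac12c_0\chi+ye$ lies in $\CC^{(1)}_{P^k}\setminus\CC_{P^k}$. On $\CC^{(1)}_{P^k}$, Taylor expansion gives $\partial_iP^k(\lambda+t\one)\ge\frac dnt^{d-1}$ for $t\ge0$. Therefore
\[
0\ge P^k\bigl(A_k+\tfrac12c_0\chi+ye\bigr)\ge-\eta+\tfrac dn(c_0/2)^{d-1}y.
\]
This bounds the semipositive real Hessian of $h_j$ on $E_j$, independently of $j$, $k$ and $r$. The area formula gives $|E_j|\ge\theta_1r^{2n}$, with $\theta_1>0$ also independent of them.

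The set $\limsup_jE_j$ has at least this measure. At each of its points, $\varphi-v_k+\varepsilon|z|^2$ has a supporting affine function. By Lemma~\ref{lem:savin}, $|G\cap B_r|\ge\theta_1r^{2n}$ for all small $r$. This contradicts the choice of $Y$.

\emph{Step 4: H\"older continuity.} By Theorem~\ref{thm:smooth} we may assume $d\ge5$. Put $\alpha=2/(d-1)$. The root $r_0$ is smooth, and the other roots of $p$ are $C^\alpha$ by Proposition~\ref{prop:glaeser} applied to $p^k$. Mollify $\rr(p)$ at scale $2^{-k}$ with a nonnegative kernel, which preserves the ordering. Let $\tilde u_k$ be the potential of the pair obtained from the mollified family. Corollary~\ref{cor:stab}, applied with $(p^j,u_j)$ and $j\to\infty$, gives $\|\tilde u_k-\varphi\|_\infty\le C2^{-k\alpha}$. Since $\sum w_j=1$, Proposition~\ref{prop:C2} gives $|\Delta_\chi\tilde u_k|\le C2^{k(2-\alpha)}$. By interpolation, $|\nabla(\tilde u_{k+1}-\tilde u_k)|\le C2^{k(1-\alpha)}$. Summing, $|\nabla\tilde u_k|\le C2^{k(1-\alpha)}$. Hence $\varphi\in C^\alpha$.
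\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radial}]
We return to the original form $\omega_0$. Let $\tau_c$ be the slope $\tau$ of the family with roots $c\rr$. By Proposition~\ref{prop:known}(iii) and \eqref{eq:mono}, it is continuous and nonincreasing in $c$. It is positive exactly when $c<\underline\sigma$. So $\tau_{\underline\sigma}=0$, and Theorem~\ref{thm:weak} gives a solution $\varphi$ at the level $\underline\sigma$. It remains to show that $\sigma\le c$ for every $c>\underline\sigma$ close to $\underline\sigma$.

The given subsolution persists at such a level, and $\varphi$ is a viscosity supersolution there. If $\tau_c=0$, then $\varphi$ is a solution at both levels, by Theorem~\ref{thm:weak}(ii). This is impossible at a point near which $\varphi$ is smooth. Hence $\tau_c<0$.

Choose smooth functions $\tilde r_0>\tilde r_1\ge\dots\ge\tilde r_{d-1}\ge0$, uniformly close to $c\rr$, with $\tilde\rr\le c\rr$. To do so, mollify $c\rr$ with error less than $\varepsilon$, and compose with a smooth nondecreasing function between $(t-2\varepsilon)_+$ and $(t-\varepsilon)_+$. The new family has negative slope $\tau$, so its lower radial slope is at most one. It also has a radial $\CC$-subsolution at one. Lemma~\ref{lem:smoothroots}(i) gives $v\in\SH_d$ with $\Lambda_v\notin\CC_{\tilde P}$ everywhere. Since $c\,\CC_P\subset\CC_{\tilde P}$, we get $\kappa_z(\Lambda_v)\le c$ on $X$, as required.
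\end{proof}

\section{K\"ahler case: a singular solution}\label{sec:example}
Let $m=n-6\ge10$. Write $z=(z',z'')\in\C^6\times\C^m$, $x=|z'|^2$, $y=|z''|^2$ and $\chi=\ddbar(x+y)$. In this section we set
\[
a=(y-8x^3)^2+x^6,\qquad\rho=a^{1/6}\asymp x+y^{1/3},\qquad g=a^{1/5},\qquad\ell=x+g.
\]
Homogeneity refers to the weights $1$ for $x$ and $3$ for $y$. We first construct a local solution.

\begin{proposition}\label{prop:local}
There is a continuous function $U(x,y)$ near $0\in\C^n$, smooth away from $0$, with $U(x,0)=O(x^{11/5})$ and $U(0,y)\asymp y^{11/15}$, such that
\[
\beta=\ddbar(U+x^2/2)-x\chi
\]
is positive away from $0$, and $\sigma_n(\beta)-a\,\sigma_{m+1}(\beta)$ extends smoothly across $0$ with value one.
\end{proposition}

The form $\beta$ will have $m$ large eigenvalues. The equation then forces its small eigenvalue $U_x$ to be close to $g$. We solve $U_x=g$ first, and then remove the error to infinite order.

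\subsection{The leading term}
Define
\[
U_0(x,y)=\int_0^xg(\xi,0)\,d\xi-\int_x^\infty\bigl(g(\xi,y)-g(\xi,0)\bigr)d\xi.
\]
The last integrand is $O(y\xi^{-9/5})$ at infinity. So $U_0$ is smooth on $[0,\infty)^2\setminus\{0\}$, it is homogeneous of degree $11/5$, and $\partial_xU_0=g$.

\begin{lemma}\label{lem:positive}
Both $\partial_yU_0$ and $\partial_y(y\partial_yU_0)$ are positive and comparable to $\rho^{-4/5}$.
\end{lemma}
\begin{proof}
Put $\phi(s)=s(1+s^2)^{-4/5}$, $J(t)=\int_0^t\phi(8-\xi)\xi^{-11/15}d\xi$ and $t=y/x^3$. A change of variables gives
\[
\partial_yU_0=\tfrac2{15}y^{-4/15}J(t),\qquad
\partial_y(y\partial_yU_0)=\tfrac2{15}y^{-4/15}\Bigl(\tfrac{11}{15}J(t)-t^{4/15}\phi(t-8)\Bigr).
\]
Both equal $\frac12\phi(8)x^{-4/5}$ at $y=0$, and both are positive for $t\le8$. By homogeneity, it suffices to show that $J(\infty)>0$ and that $\frac{11}{15}J(t)>t^{4/15}\phi(t-8)$ for $t>8$.

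On $[0,\infty)$, the function $\phi$ increases to $\phi(\sqrt{5/3})<0.59$ and then decreases. Also $\phi(1)>\phi(2)$, and a primitive of $\phi$ is $\frac52(1+s^2)^{1/5}$. The values $\phi(8),\phi(7),\dots,\phi(2)$ exceed $0.283$, $0.306$, $0.333$, $0.368$, $0.414$, $0.475$, $0.551$. Hence
\[
J(8)\ge\frac{15}4\sum_{j=0}^6\phi(8-j)\bigl((j+1)^{4/15}-j^{4/15}\bigr)>2.
\]
Since $\phi(s)\le s^{-3/5}$, and the beta function satisfies $B(\frac25,\frac13)<4.77$,
\[
J(8)-J(\infty)=\int_0^\infty\frac{\phi(s)\,ds}{(s+8)^{11/15}}
\le\tfrac12B(\tfrac25,\tfrac13)-9^{-11/15}\int_0^1(s^{-3/5}-\phi)\,ds<2.39-0.42.
\]
Thus $J(\infty)>0$. For $8\le t\le12$,
\[
J(t)>2-8^{-11/15}\cdot\tfrac52(17^{1/5}-1)>1.58,\qquad\tfrac{11}{15}J(t)>1.15>0.59\cdot12^{4/15}.
\]
Finally let $\xi\ge t\ge12$. As $s^{3/5}\phi(s)$ increases and $3^{-3/5}>\frac12$, we have $\phi(\xi-8)\ge\frac12(t/\xi)^{3/5}\phi(t-8)$. Therefore
\[
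J(t)>\int_t^\infty\phi(\xi-8)\xi^{-11/15}d\xi\ge\tfrac32t^{4/15}\phi(t-8).
\]
Since $\frac{11}{15}\cdot\frac32>1$, the proof is complete.
\end{proof}

\subsection{Three ordinary differential equations}
Let $W=\rho^\alpha\ell^\gamma$ with $\alpha,\gamma\in\R$. We write $h\in\Sy(W)$ if $h$ is smooth on some punctured square $[0,\varepsilon]^2\setminus\{0\}$ and
\[
|\partial_x^i\partial_y^jh|\le C_{ij}W\ell^{-i}\rho^{-3j}\qquad(i,j\ge0).
\]
These classes multiply. If $h\in\Sy(W)$ and $h\asymp W$, then $1/h\in\Sy(1/W)$. Since $\rho^{6/5}\le\ell\le C\rho$, a smooth homogeneous function of degree $\alpha$ lies in $\Sy(\rho^\alpha)$. Also $x,\ell\in\Sy(\ell)$.

The first equation describes the region $x\lesssim g$. Put $f(s)=5s/(s^5-1)$ for $s>1$.

\begin{lemma}\label{lem:profile}
The equation $t\Psi'+\Psi+t=f(\Psi)$ has a smooth solution on $[0,\infty)$ with $\Psi-1\asymp(1+t)^{-1}$ and $|\Psi^{(j)}|\le C_j(1+t)^{-1-j}$ for $j\ge1$.
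\end{lemma}
\begin{proof}
We have $f(6^{1/5})=6^{1/5}$ and $f'<0$. The Briot--Bouquet theorem therefore gives an analytic solution near zero with $\Psi(0)=6^{1/5}$. Now $f(s)\le(s-1)^{-1}$ for all $s>1$, and $f(s)\ge\frac45(s-1)^{-1}$ for $s\le1.1$. It follows that $1+(1+t)^{-1}$ and $1+\frac1{10}(1+t)^{-1}$ are strict upper and lower barriers. So the solution is global and stays between them.

Consequently $-f'(\Psi)\asymp(1+t)^2$ and $f^{(i)}(\Psi)=O((1+t)^{i+1})$. Differentiating $j$ times and using induction, we get
\[
t\Psi^{(j+1)}+\bigl(j+1-f'(\Psi)\bigr)\Psi^{(j)}=O((1+t)^{1-j}).
\]
Comparison with $\pm Ct^{-1-j}$ for large $t$ gives the bound for $\Psi^{(j)}$.
\end{proof}

From now on $\Psi$ is evaluated at $t=x/g$, so that $1+t=\ell/g$. Thus $g(\Psi-1)$ belongs to $\Sy(g^2/\ell)$, and $K:=1-f'(\Psi)$ belongs to $\Sy(\ell^2/g^2)$. Each is comparable to its weight.

\begin{lemma}\label{lem:ode}
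Let $\alpha>0$.
\begin{enumerate}
\item If $H\in\Sy(\rho^\alpha\ell)$, there is $\nu\in\Sy(\rho^\alpha g^2/\ell)$ with $x\nu_x+K\nu=H$.
\item If $\nu\in\Sy(\rho^\alpha/\ell)$, there is $V\in\Sy(\rho^{\alpha-1/10})$ with $V_x=\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $y>0$, the unique solution that is bounded at $x=0$ is
\[
\nu(x,y)=\int_0^xH(\xi,y)\exp\Bigl(-\int_\xi^xK(s,y)\frac{ds}s\Bigr)\frac{d\xi}\xi.
\]
Rescaling $\xi$ and $s$ by $x$ shows that it is smooth up to $x=0$. Any weight $W$ satisfies
\[
x|\partial_x\log W|\le Cx/\ell\le K/2+C'xg/\ell^2,
\]
because either $K\ge2C$ or $g/\ell$ is bounded below. Since $g\asymp x^{6/5}+y^{2/5}$ and $\ell\asymp x+y^{2/5}$, the integral $\int_0^\varepsilon g\ell^{-2}dx$ is bounded uniformly in $y$. Hence $W(\xi,y)\le CW(x,y)\exp(\frac12\int_\xi^xK\,ds/s)$ for $\xi\le x$. So $|H|\le KW$ implies $|\nu|\le CW$.

The derivative $\partial_x^i\partial_y^j\nu$ solves the same kind of equation with $K+i$ in place of $K$. Its right side consists of $\partial_x^i\partial_y^jH$ and products of derivatives of $K$ with lower derivatives of $\nu$. Induction gives all the required bounds. These also extend $\nu$ smoothly to $y=0$, $x>0$.

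(ii) Put
\[
V=-\int_x^\varepsilon\nu(\xi,y)\,d\xi+\sum_{3j<\alpha}\frac{y^j}{j!}\int_0^\varepsilon\partial_y^j\nu(\xi,0)\,d\xi.
\]
Derivatives involving $\partial_x$ are controlled by those of $\nu$. For $\xi\ge x$ we have $\rho(\xi,y)\ge c\rho(x,y)$ and $\ell(\xi,y)\ge c(\xi+g(x,y))$. So for $3j\ge\alpha$,
\[
|\partial_y^jV|\le C\rho^{\alpha-3j}|\log\rho|.
\]
For $3j<\alpha$ we have $\partial_y^jV(x,0)=\int_0^x\partial_y^j\nu(\xi,0)\,d\xi=O(x^{\alpha-3j})$. Integration in $y$ and downward induction give the same bound for these $j$.
\end{proof}

\subsection{The local solution}
\begin{proof}[Proof of Proposition~\ref{prop:local}]
\emph{Step 1: the reduced equation.} The form $\beta$ has the eigenvalue $\mu=U_x$ with multiplicity $5$, and the eigenvalue $\lambda=U_y-x$ with multiplicity $m-1$. The remaining $2\times2$ block has diagonal entries $b_1,b_2$ and off-diagonal entry $b_0$, where
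\[
b_1=x+(x\mu)_x,\qquad b_2=(yU_y)_y-x,\qquad b_0^2=xy\mu_y^2.
\]
Put $\Pi=\lambda^{m-1}b_2$ and $b=b_1-b_0^2/b_2$. Expanding
\[
\sum_j\sigma_j(\beta)s^j=(1+s\mu)^5(1+s\lambda)^{m-1}\bigl(1+s(b_1+b_2)+s^2bb_2\bigr)
\]
gives $\sigma_n=\Pi\mu^5b$ and $\sigma_{m+1}=\Pi(b+5\mu+\mu E)$. Here $E$ is a polynomial without constant term in $\mu/\lambda$, $\mu/b_2$, $b_1/b_2$ and $b/\lambda$. Therefore
\begin{equation}\label{eq:residual}
\sigma_n(\beta)-a\,\sigma_{m+1}(\beta)-1=\Pi\,(\mu^5-a)\,\RR(U),\qquad\RR=\RR_0-\RR_1,
\end{equation}
where
\[
\RR_0=x+(x\mu)_x-gf(\mu/g),\qquad\RR_1=\frac{b_0^2}{b_2}+\frac{a\mu E+\Pi^{-1}}{\mu^5-a}.
\]

\emph{Step 2: orders of magnitude.} Consider functions $U$ with
\begin{equation}\label{eq:class}
U-U_0\in\Sy(\rho^{23/10}),\qquad U_x-g\Psi\in\Sy(\rho^{1/5}g^2/\ell).
\end{equation}
Near the origin they satisfy
\begin{equation}\label{eq:orders}
\mu\in\Sy(g),\quad\mu^5-a\in\Sy(g^6/\ell),\quad\lambda,b_2\in\Sy(\rho^{-4/5}),\quad b_1\in\Sy(\ell),\quad b_0^2\in\Sy(\rho^{-3/5}\ell).
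\end{equation}
By Lemmas~\ref{lem:positive} and \ref{lem:profile}, the functions $\mu$, $\mu^5-a$, $\lambda$ and $b_2$ are positive and comparable to their weights. The term $\Pi^{-1}/(\mu^5-a)$ lies in $\Sy(\rho^{4(m-9)/5}\ell)$. Since $m\ge10$, we obtain $\RR_1\in\Sy(\rho^{1/5}\ell)$.

Suppose that $k\ge1$, $V\in\Sy(\rho^{(k+11)/5})$ and $\nu=V_x\in\Sy(\rho^{k/5}g^2/\ell)$. Then $U+V$ still satisfies \eqref{eq:class}. Each quantity in \eqref{eq:orders} changes by $\rho^{k/5}$ times an element of its class. So $\RR_1$ changes by an element of $\Sy(\rho^{(k+1)/5}\ell)$. Also $f'((\mu+s\nu)/g)-f'(\Psi)\in\Sy(\rho^{1/5}\ell^2/g^2)$, uniformly for $0\le s\le1$. Hence
\begin{equation}\label{eq:linear}
\RR(U+V)-\RR(U)-(x\nu_x+K\nu)\in\Sy(\rho^{(k+1)/5}\ell).
\end{equation}

\emph{Step 3: iteration.} By Lemma~\ref{lem:ode}(ii) there is $V_0\in\Sy(\rho^{23/10})$ with $\partial_xV_0=g(\Psi-1)$. Then $U_1=U_0+V_0$ satisfies \eqref{eq:class}. The equation for $\Psi$ gives $\RR_0(U_1)=xg_x(\Psi-t\Psi')$. As $g_x$ is homogeneous of degree $1/5$, we get $\RR(U_1)\in\Sy(\rho^{1/5}\ell)$.

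Suppose that $U_k$ satisfies \eqref{eq:class} and $\RR(U_k)\in\Sy(\rho^{k/5}\ell)$. Use Lemma~\ref{lem:ode} to solve $x\nu_x+K\nu=-\RR(U_k)$, and then $\partial_xV_k=\nu$ with $V_k\in\Sy(\rho^{(k+11)/5})$. By \eqref{eq:linear}, $U_{k+1}=U_k+V_k$ has $\RR(U_{k+1})\in\Sy(\rho^{(k+1)/5}\ell)$.

As in Borel's lemma, put $U=U_1+\sum_{k\ge1}\zeta(\rho/\varepsilon_k)V_k$, where $\zeta$ is a cutoff equal to one near zero and $\varepsilon_k\to0$ sufficiently fast. Then $U-U_k\in\Sy(\rho^{(k+11)/5})$ for every $k$. By \eqref{eq:linear}, $\RR(U)\in\Sy(\rho^N)$ for every $N$. Since $\ell\ge\rho^{6/5}$, the right side of \eqref{eq:residual} vanishes to infinite order at the origin, together with all its derivatives. So it is a smooth function of $z$.

Finally $b=gf(\mu/g)+O(\rho^{1/5}\ell)\asymp\ell$. As $\mu,\lambda,b_2>0$, this gives $\beta>0$. The behavior on the two axes follows from \eqref{eq:class} and Lemma~\ref{lem:positive}.
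\end{proof}

\subsection{Passing to the torus}
\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take flat coordinates at $o$. Multiply $U+x^2/2$ by a cutoff equal to one on a small closed ball $B$, and call the result $\varphi$. Replacing the local potential $|z|^2$ of $\chi$ by its regularized maximum with a small positive constant gives a closed semipositive form $\chi_0\in[\chi]$. It vanishes on a ball $B'\subset B$ around $o$ and equals $\chi$ outside $B$. Put $\omega_0=M\chi_0$. For large $M$ we have $\omega_\varphi>0$ on $X\setminus\{o\}$.

Fix a cutoff $0\le\zeta\le1$, supported in $B'$ and equal to one near $o$. Set
\[
\tilde\beta=\omega_\varphi-\zeta x\chi,\qquad a_*=\sigma_n(\tilde\beta)-\zeta^5a\,\sigma_{m+1}(\tilde\beta).
\]
By Proposition~\ref{prop:local}, $a_*$ is smooth on $X$ and $a_*(o)=1$. On $B'\setminus\{o\}$ we have $\tilde\beta\ge\beta>0$, and $\sigma_n(\beta)/\sigma_{m+1}(\beta)>a$ if $B$ was chosen small. This quotient is increasing on positive forms, so $a_*>0$ everywhere. Define
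\[
p_z(s)=(s-\zeta x)^n-\binom n{m+1}\zeta^5a\,(s-\zeta x)^{m+1}-a_*.
\]
Its coefficients are smooth, and $a_{n-1}=n\zeta x\ge0$. For $j\ge1$ its roots are
\[
r_j=\zeta x+\Bigl[\binom n{m+1}\binom{m+1}j\Big/\binom nj\Bigr]^{1/5}\zeta g.
\]
They are nonincreasing in $j$, and $p_z(r_1)\le-a_*<0$. So Assumption~\ref{ass} and (i) hold. The root $r_1$ does not depend on $M$, so we may also require $M>\max_Xr_1$. Then $M\chi\in\CC^{(1)}_{P_z}$ everywhere, and $M\chi=\omega_{\underline\varphi}$ for some $\underline\varphi\in\SH_n$.

Away from $o$, we have $P_z(\omega_\varphi)=0$. Since $\tilde\beta>0$, the monotonicity of $\sigma_n/\sigma_{m+1}$ and of $\sigma_{m+1}$ gives $P_z(\omega_\varphi+t\chi)>0$ for $t>0$. Thus $F_z(\omega_\varphi)=0$ there. At $o$, no smooth function touches $\varphi$ from above, because $\varphi(0,z'')\asymp|z''|^{22/15}$. If $v$ touches $\varphi$ from below at $o$, then $\ddbar v\le0$ in the $z'$ directions, because $\varphi(z',0)=O(|z'|^4)$. Then $\omega_v(o)\notin\Gamma_n$, and $F_o(\omega_v)\le0$ by \eqref{eq:mono}. So $\varphi$ is a viscosity solution with $c=0$, and it is not $C^{1,1}$ near $o$.

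Testing $\varphi$ against smooth functions at the extrema of the difference gives $\tau\le0\le\bar\tau$ and $\underline\sigma\le1\le\sigma$. Hence $\underline\varphi$ is a $\CC$-subsolution at $\tau$ and a radial one at $\underline\sigma$. Theorem~\ref{thm:weak} and Corollary~\ref{cor:radial} now give $\tau=0$ and $\sigma=1$, and show that $\varphi$ is the only solution modulo constants. A smooth solution of either equation would have its constant equal to the slope, and so would differ from $\varphi$ by a constant. Hence none exists.
\end{proof}

\end{document}
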